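\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}

\title{Localization of a quantum particle in almost every sample\\ of the chain with off-diagonal disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the tight-binding chain with random hopping amplitudes, disorder averages show a slow anomalous diffusion. We prove that in almost every sample there is no such diffusion: all the moments of the position stay bounded for all times. We also determine the space-time envelope of the wave packet in a given sample. Its logarithm, of order $n^{1/2}$ at distance $n$, equals an explicit functional of the disorder up to an error smaller than any power of $n$. A Brownian limit law and sharp almost sure decay rates follow. The long-time averaged profile is produced by rare samples. It falls off as $n^{-5/2+o(1)}$ on the sublattice of the starting point, and as $n^{-2+o(1)}$ on the other one. The largest value ever reached by the $q$-th moment has a power-law tail with index $1/q$. These results hold for any bounded non-degenerate law of the logarithm of the amplitudes, including binary disorder.
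\end{abstract}

\section{Introduction}

In one dimension, Anderson localization~\cite{And} normally confines a quantum particle forever, both in a given sample and on average over samples. Dyson's chain with off-diagonal disorder~\cite{Dys} is a classic exception. Its localization length diverges at the band center, where the wavefunction is the exponential of a random walk~\cite{FL}.

Krapivsky and Luck~\cite{KL} examined the consequences for a particle launched at the origin. They argued heuristically that the disorder-averaged density tends to a profile $\rho_n\sim|n|^{-3}$, so that the averaged moments $M_q(t)$ of the position diverge beyond the index $q_0=2$. They called this bi-fractality. Bagrets, Altland and Kamenev~\cite{BAK} obtained spreading on the scale $(\ln t)^2$ by field-theoretic means. The closest rigorous result is due to Markovi\'c and Schulz-Baldes~\cite{MS}. For a chain of $N$ sites and $\ln T\asymp N^\alpha$ with $\alpha>1/2$, they bound the time- and disorder-averaged moment from below by a multiple of $(\ln T)^{(q-1)/\alpha}$. This points to $q_0\le1$.

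These results concern averages. For a single sample, localization has been proved at non-zero energies under regularity assumptions on the disorder~\cite{DSS87,Sha}, which leaves the spreading of the whole packet undecided. Typical and average behavior may differ widely. For static correlations of the equivalent spin chain, Fisher's renormalization group~\cite{Fis} predicts a typical decay $\exp(-O(n^{1/2}))$ and a mean decay $n^{-2}$; see also~\cite{BF}. Fluctuations of order $n^{1/2}$ in the logarithm of the density have been seen numerically in a related chain~\cite{Ding}.

Our aim is to describe the motion on the infinite chain sample by sample, and to deduce the averages from that description. The findings are as follows.
\begin{itemize}
\item Almost surely, $-\ln\sup_{t\le T}|\psi_n(t)|$ is given by an explicit variational formula, uniformly in $T$ up to $T=\infty$ (Theorem~\ref{t1}).
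\item Almost surely, $\sup_t|\psi_n(t)|\le\exp(-|n|^{1/2}/(\ln|n|)^{1/2+o(1)})$, and both exponents are optimal (Theorem~\ref{t2}). Every moment is therefore bounded in time, with no restriction on the energy.
\item The averaged profile has the exponent $2$ at odd sites and $5/2$ at even sites, in place of $3$ (Theorem~\ref{t3}). Bi-fractality reflects a heavy tail in the distribution of moments which are finite in almost every sample (Theorem~\ref{t4}). In particular $q_0=1$.
\end{itemize}

Section~2 deals with a single sample, and Section~3 with the rare samples which govern averages. Section~4 contains a summary and some open questions.

\section{The chain with off-diagonal disorder: a single sample}

We consider on $\mathbb Z$ the equation
\begin{equation}
i\dot\psi_n=(H\psi)_n=V_n\psi_{n+1}+V_{n-1}\psi_{n-1},\qquad \psi_n(0)=\delta_{n,0},
\end{equation}
with $V_n=e^{\eps_n}$. The $\eps_n$ are i.i.d., with $|\eps_n|\le K$, $\EE\eps_n=0$ and $\EE\eps_n^2=\sigma^2>0$. Put
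\begin{equation}
B_0=0,\qquad B_{n+1}-B_n=(-1)^n\eps_n,\qquad u_n=\exp((-1)^nB_n).
\end{equation}
Then $V_n=1/(u_nu_{n+1})$, so that
\begin{equation}\label{div}
u_x(Hf)_x=f_{x+1}/u_{x+1}+f_{x-1}/u_{x-1}.
\end{equation}

By reflection symmetry it suffices to treat large positive $n$. The constants $c,C>0$ may depend on the law of the disorder and on fixed exponents. An event has \emph{overwhelming probability} if the probability of its complement decays faster than any power of the large parameter. At even sites $B$ is a symmetric walk with i.i.d.\ bounded steps. We use the classical facts about such walks freely, including
\begin{equation}\label{rw}
\sup_a\PP(a\le B_m\le a+1)\le\frac C{\sqrt m},\qquad
\PP\Bigl(\max_{[0,m]}B\le a\Bigr)\le\frac{C(1+a)}{\sqrt m}\quad(a\ge0).
\end{equation}

\subsection{Spectral properties}

Let $\mu_{xy}(S)=\langle\delta_x,1_S(H)\delta_y\rangle$. Let $Q_n(S)$ be the total variation of $\mu_{0n}$ on $S$, and set
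\[
Q_n=Q_n(\mathbb R),\qquad w_x(\Ga)=\mu_{xx}(|E|\le e^{-\Ga})^{1/2}.
\]
Then $|\psi_n(t)|\le Q_n\le1$ and $Q_n(|E|\le e^{-\Ga})\le w_0(\Ga)w_n(\Ga)$. We write $H_J$ for the restriction of $H$ to an interval $J$. We treat in turn the energies for which $\ln(1/|E|)$ is much larger than, much smaller than, and comparable to $n^{1/2}$.

\subsubsection*{Very small energies}

\begin{lemma}\label{low}
If $x$ and $y$ have the same parity, then
\[
w_x(\Ga)\le\frac{u_x}{u_y}+|x-y|^{1/2}\exp\Bigl(-\Ga+\max_{z\text{ between }x,y}|B_z-B_x|\Bigr).
\]
\end{lemma}

\begin{proof}
Let $f$ be a unit vector in the spectral subspace $|E|\le e^{-\Ga}$. Sum~\eqref{div} with alternating signs over the sites $z$ of the other parity between $x$ and $y$. This gives $|f_x|/u_x\le1/u_y+\sum_zu_z|(Hf)_z|$. Now use $\|Hf\|\le e^{-\Ga}$ and $u_xu_z\le e^{|B_z-B_x|}$, and maximize over $f$.
\end{proof}

\subsubsection*{Energies away from the band center}

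For a solution at energy $E$, the vectors $\Psi_x=(V_x\psi_{x+1},\psi_x)$ obey $\Psi_{x+1}=A_x\Psi_x$, where the matrices
$A_x=\left(\begin{smallmatrix}E/V_x&-V_x\\1/V_x&0\end{smallmatrix}\right)$
are i.i.d.\ with determinant one. Their product is
\begin{equation}\label{tm}
\TT_m=A_{m-1}\cdots A_0=\begin{pmatrix}u_m^{-1}&0\\0&u_m\end{pmatrix}
\begin{pmatrix}Eu_m^2&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}Eu_1^2&-1\\1&0\end{pmatrix}.
\end{equation}
Put $a_m=\EE\ln\|\TT_m\|$. The Lyapunov exponent is $\gamma(E)=\inf_ma_m/m$. We rely on two known results.
\begin{enumerate}
\item[(a)] For $E\ne0$ one has $\gamma(E)>0$, and $m^{-1}\EE\ln\|\TT_mv\|\to\gamma(E)$ uniformly over unit vectors $v$. This holds whenever the matrices generate a non-compact group with no finite invariant set of directions~\cite{BL}. Here the group contains $\mathrm{diag}(V/V',V'/V)$ with $V\ne V'$, so such a set could only consist of coordinate axes. But $A_x$ maps the second axis to the first, and the first to neither.
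\item[(b)] For i.i.d.\ amplitudes with a non-degenerate law of compact support in $(0,\infty)$, the product $\gamma(E)\ln(1/|E|)$ has a positive limit as $E\to0$ \cite[Theorem~1]{DSS}.
\end{enumerate}

\begin{lemma}\label{high}
Fix $0<\kappa<1/2$. With overwhelming probability,
\begin{equation}\label{hb}
Q_n\bigl(|E|>\exp(-n^{1/2-\kappa})\bigr)\le\exp(-cn^{1/2+\kappa}),
\end{equation}
and the same bound holds for every $H_J$ with $J\supset[-n,2n]$.
\end{lemma}

\begin{proof}
Let $0<|E|\le2e^K$ and $X=2+\ln_+(1/|E|)$.

\emph{Step 1: growth in every direction.} We claim that there is a length $b=b(E)$ such that
\begin{equation}\label{block}
b\le CX^2,\qquad a_b\ge cX,\qquad \EE\ln\|\TT_bv\|\ge0.8\,a_b\quad\text{for all unit }v.
\end{equation}
Away from $E=0$ this follows from (a), continuity in $E$ and compactness.

For small $E$ and a fixed even $m$, \eqref{tm} gives
\[
\TT_m=\pm\begin{pmatrix}e^{-B_m}&0\\0&e^{B_m}\end{pmatrix}
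\left[\begin{pmatrix}1&ES\\-ES'&1\end{pmatrix}+O_m(E^2)\right],
\]
where $S$ and $S'$ are the sums of $u_x^2$ over the even and the odd sites of $[1,m]$. Take $v\propto(z,1)$ with $|z|\le1$; the case $v\propto(1,z)$ is symmetric. Let $z'$ be the ratio of the components of $\TT_mv$. Unless $|\ln|z|-\ln|ES||\le1$, we have for small $E$
\[
\bigl|\ln|z'|+2B_m-\max(\ln|z|,\ln|ES|)\bigr|\le1,\qquad c_m|E|\le|z'|\le C_m.
\]
Hence $\TT_mv$ can lie within an angle $c_m'|E|$ of a prescribed direction only if one of $\ln S$, $2B_m$ and $\ln S-2B_m$ lies in a prescribed interval of length $3$. Divided by $2\sigma\sqrt m$, these variables converge in law to $\max_{[0,1]}W$, $W(1)$ and $\max_{[0,1]}W-W(1)$, where $W$ is a Brownian motion. The limits have no atoms. We can thus fix $m$ so that the probability is at most $1/20$, for all $v$ and all directions.

Write $\TT_b=\TT'\TT_m$. A unit vector $v'$ at an angle $\vartheta$ from the most contracted direction of $\TT'$ satisfies $\|\TT'v'\|\ge\|\TT'\||\sin\vartheta|$, as well as $\|\TT'v'\|\ge\|\TT'\|^{-1}$. Conditioning on $\TT'$ gives $\EE\ln\|\TT_bv\|\ge0.9\,a_b-X-C$. By (b), $a_b\ge cb/X$. So \eqref{block} holds with $b=\lceil C_1X^2\rceil$ and $C_1$ large.

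\emph{Step 2: a fixed energy.} Cut $[0,b]$ at the successive sites where $B$ has moved by $X/4$ or more. Apply~\eqref{tm} with the origin at the start of a piece. The product over that piece has norm at most $e^{X/4+K}(1+Ce^{-X/2})^b\le Ce^{X/4}$. By Kolmogorov's inequality, each move takes at least $cX^2$ steps with conditional probability at least $1/2$. The number of pieces thus has bounded moments, and $\EE(\ln\|\TT_b\|)^p\le C_pX^p$ for every $p$.

Now let $E$ belong to $I=\{\exp(-n^{1/2-\kappa})\le|E|\le2e^K\}$. Put $k=\lfloor n/(3b)\rfloor\ge cn^{2\kappa}$ and $L=kb$. Let $\TT_-$ and $\TT_+$ be the transfer matrices from $x-L$ to $x$ and from $x$ to $x+L$. Each $\ln\|\TT_\pm\|$ is bounded by a sum of $k$ i.i.d.\ terms of mean $a_b$. On the other hand, $\ln\|\TT_+\TT_-v\|$ is a sum of $2k$ increments with conditional means at least $0.8\,a_b$. Burkholder's inequality gives, outside an event of probability $C_pk^{-p/2}$,
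\[
\ln\|\TT_\pm\|\le1.1\,ka_b,\qquad\ln\|\TT_+\TT_-\|\ge1.4\,ka_b.
\]
Since $ka_b\ge cn/X$, we obtain, in Hilbert--Schmidt norms and with $\beta=\exp(-cn^{1/2+\kappa})$,
\begin{equation}\label{reg}
\beta^2\|\TT_+\TT_-\|_2^2>\|\TT_+\|_2^2+\|\TT_-\|_2^2.
\end{equation}

\emph{Step 3: all energies.} We use a device of Macera and Sodin~\cite{MaS}. Let $\Sigma_x$ be the set of $E\in I$ at which~\eqref{reg} fails for every $L\le n/3$. The inequalities are polynomial in $E$, so $\Sigma_x$ consists of $O(n^2)$ closed intervals. The sets $\Sigma_0$ and $\Sigma_n$ are independent. If they meet, an endpoint of one lies in the other. By Step~2 they are therefore disjoint with overwhelming probability.

For a unit vector $e$ we have $\|\TT_-^te^\perp\|=\|\TT_-^{-1}e\|$. Inserting $1=ee^t+e^\perp(e^\perp)^t$ between $\TT_+$ and $\TT_-$, with $e\propto\Psi_x$, yields
\[
\|\Psi_x\|\,\|\TT_+\TT_-\|_2\le\|\Psi_{x+L}\|\,\|\TT_-\|_2+\|\Psi_{x-L}\|\,\|\TT_+\|_2.
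\]
Thus every normalized eigenvector $\phi$ of a finite $H_J$ with energy in $I$ obeys $|\phi_x|\le C\beta\sum_{|y-x|\le n/2}|\phi_y|$, either for $x=0$ or for $x=n$. As $\sum_\phi|\phi_y\phi_z|\le1$, the sum of $|\phi_0\phi_n|$ over these eigenvectors is at most $Cn\beta$. Finally let $J\uparrow\mathbb Z$. The spectral measures converge weakly, and total variation on an open set is lower semicontinuous.
\end{proof}

By the Borel--Cantelli lemma, almost surely $\sum_nQ_n(|E|>\eta)^2<\infty$ for all $\eta>0$, and likewise for any starting site. The RAGE theorem then shows that $H$ has pure point spectrum. The eigenvalues $E^\alpha$ are simple, because the Wronskian is constant. With $\psi^\alpha$ the real normalized eigenvectors,
\begin{equation}\label{pp}
Q_n=\sum_\alpha|\psi_0^\alpha\psi_n^\alpha|,\qquad
p_n:=\lim_{T\to\infty}\frac1T\int_0^T|\psi_n(t)|^2dt=\sum_\alpha(\psi_0^\alpha\psi_n^\alpha)^2.
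\end{equation}

\subsubsection*{Intermediate energies}

Fix $0<\kappa<1/100$. Let $R$ be the power of $2$ such that $R\le n<2R$, and set
\begin{equation}
\Ga_\pm=R^{1/2\pm\kappa},\qquad\ell=\lfloor R^{1-3\kappa}\rfloor,\qquad N=\ell\lceil R^{9\kappa}\rceil,\qquad\Lambda=(-N,N].
\end{equation}
Note that $N^{1/2-\kappa}$ exceeds $\Ga_+$ by a positive power of $R$. Let $\GG$ be the event that
\begin{enumerate}
\item[(G1)] the conclusion of Lemma~\ref{high} holds at all sites $y$ with $|y|\ge R$;
\item[(G2)] $|B_x-B_y|\le|x-y|^{1/2}\ln R$ for all $x,y\in\Lambda$;
\item[(G3)] the oscillation of $B$ exceeds $3\Ga_+$ on both $(-N+1,0)$ and $(2R,N)$.
\end{enumerate}
This event has overwhelming probability. For (G2) this is Hoeffding's inequality. For (G3), each interval contains at least $cR^{4\kappa}$ independent stretches of length $\Ga_+^2$. By (G2), $B$ varies by $o(\Ga_-)$ over any $20\ell$ consecutive steps in $\Lambda$.

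Let $\mathcal F_n$ be generated by the $\eps_x$ with $|x|\le\ell$ or $|x-n|\le\ell$.

\begin{lemma}\label{levels}
On $\GG$, the matrix $H_\Lambda$ has at most $CR^{9\kappa}$ eigenvalues with $|E|\le e^{-2\Ga_-/3}$. Outside an event $\RR$, the positive ones differ from each other by a factor at least $N$. The event $\RR$ depends on $n$ only through $R$, and $\PP(\RR\mid\mathcal F_n)\le R^{-1/2+40\kappa}$.
\end{lemma}

\begin{proof}
The eigenvalues are $\pm E_j$, where the $E_j$ are the singular values of the $N\times N$ matrix $\mathsf A$ which couples even to odd sites. We apply Gaussian elimination with complete pivoting to $\mathsf A$. This is the Dasgupta--Ma decimation~\cite{DM,Fis}. Its use for estimating singular values is standard in numerical analysis~\cite{Dem}.

At each stage the surviving sites form a chain of alternating parities, and neighbors $x,y$ are joined by an entry of modulus $1/(u_xu_y)$. Indeed, eliminating the strongest bond $(x,y)$ from a sequence $y',x,y,x'$ creates a bond of modulus
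\[
\frac{u_xu_y}{(u_{y'}u_x)(u_yu_{x'})}=\frac1{u_{y'}u_{x'}}.
\]
At an end of the chain no bond is created. The choice of the pivot implies $u_y\le u_{y'}$ and $u_x\le u_{x'}$. By induction, each survivor maximizes $u$ among the sites of its parity lying between its two neighbors, or up to the end of $\Lambda$ if a neighbor is missing.

Up to permutations, the outcome is $\mathsf A=\mathsf{LDU}$, with the pivots in $\mathsf D$. Each column of the strictly triangular matrix $\mathsf L-1$ has at most one non-zero entry, of modulus at most $1$. Each entry of $\mathsf L^{-1}$ is then, up to sign, zero or a single product of such entries. Thus $\|\mathsf L^{\pm1}\|\le N$, and similarly $\|\mathsf U^{\pm1}\|\le N$. The ordered $E_j$ therefore agree with the ordered moduli of the pivots within a factor $N^2$.

Stop when all bonds are weaker than $e^{-\Ga_-/2}$. The eigenvalues in the statement correspond to later pivots. By (G2) the survivors are more than $20\ell$ apart, which gives the count.

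Divide $\Lambda$ into blocks of $\ell$ sites. Let $B_i^+$ be the maximum of $B$ over the even sites of block $i$, and $B_i^-$ its minimum over the odd sites. Each later pivot has modulus $\exp(B_j^--B_i^+)$ for some $i,j$, and distinct pivots use distinct survivors. Let $\RR$ be the event that
\[
|B_i^+-B_j^--B_{i'}^++B_{j'}^-|\le5\ln N
\]
for some four indices at mutual distances at least $20$. Outside $\RR$ the stated separation holds.

For four given indices, some block between the two rightmost ones contains none of the variables generating $\mathcal F_n$. The above combination is $\pm$ the increment of $B$ across that block, plus a function of the other variables. By~\eqref{rw}, $\PP(\RR\mid\mathcal F_n)\le CR^{36\kappa}\ell^{-1/2}\ln N\le R^{-1/2+40\kappa}$.
\end{proof}

This separation lets us pass from real to imaginary energies, where no cancellation occurs. Let $G(z)=\langle\delta_n,(H_\Lambda-z)^{-1}\delta_0\rangle$ and $g(\eta)=\eta|G(i\eta)|$. Cramer's rule reads
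\begin{equation}\label{cramer}
G(z)=\pm V_0\cdots V_{n-1}\frac{\det(H_{(-N,0)}-z)\det(H_{(n,N]}-z)}{\det(H_\Lambda-z)}.
\end{equation}
Each determinant is a sum over the coverings of an interval by monomers and dimers. At $z=i\eta$ all its terms have the same phase. Extracting a factor $u_x^{-2}$ for each site, we find
\begin{equation}\label{gz}
g(\eta)=\eta u_n\frac{Z_{(-N,0)}Z_{(n,N]}}{Z_\Lambda},\qquad
Z_J=\sum_{\text{coverings of }J}\ \prod_{\text{monomers }x}\eta u_x^2.
\end{equation}

\begin{lemma}\label{rot}
On $\GG\setminus\RR$, the following holds for $\eta\le4e^{-\Ga_-}$.
\begin{enumerate}
\item[(i)] A normalized eigenvector $\phi$ of $H_\Lambda$ with eigenvalue $\pm\eta$ obeys $|\phi_0\phi_n|\le Cg(\eta)$.
\item[(ii)] If $H_\Lambda$ has no eigenvalue in $(\eta/2,2\eta)$, then $|zG(z)|\le Cg(\eta)$ for $|z|=\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum of $H_J$ is real and symmetric. On the circle $|z|=\eta$, the modulus of $\det(H_J-z)$ is therefore largest at $z=i\eta$. On that circle, \eqref{cramer} gives
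\[
|G(z)|\le|G(i\eta)|\prod_{j=1}^N\frac{\eta^2+E_j^2}{|z^2-E_j^2|}.
\]
By Lemma~\ref{levels}, at most one $E_j$ lies in $(\eta/\sqrt N,\eta\sqrt N)$. Every other factor is at most $(N+1)/(N-1)$, so their product is bounded. This proves (ii). Taking the residue at $z=\pm\eta$ proves (i).
\end{proof}

It remains to return to the infinite chain.

\begin{lemma}\label{inf}
On $\GG$, there is a set $\mathcal I$ of at most $CR^{9\kappa}$ eigenvectors of $H$ such that
\begin{equation}\label{Qb}
Q_n\le\sum_{\alpha\in\mathcal I}|\psi_0^\alpha\psi_n^\alpha|+w_0(\Ga_+)w_n(\Ga_+)+e^{-c\Ga_+}.
\end{equation}
On $\GG\setminus\RR$, each term of the sum is at most $Cg(e^{-\Ga})+e^{-\Ga_+}$ for some $\Ga\in[\Ga_--1,\Ga_++1]$.
\end{lemma}

\begin{proof}
By (G1) we need only consider the eigenvectors with $e^{-\Ga_+}<|E^\alpha|\le e^{-\Ga_-}$. Put $\tau_\alpha=\sum_{|y|\ge N}|\psi_y^\alpha|$. Again by (G1), $\sum_\alpha|\psi_0^\alpha|\tau_\alpha\le e^{-6\Ga_+}$. Let $\mathcal I$ consist of those with $\tau_\alpha\le e^{-3\Ga_+}$. The others contribute at most $e^{-3\Ga_+}$ to $Q_n$.

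For $\alpha\in\mathcal I$ we have $\|(H_\Lambda-E^\alpha)1_\Lambda\psi^\alpha\|\le Ce^{-3\Ga_+}$. Hence $\psi^\alpha$ is within $Ce^{-2\Ga_+}$ of the spectral subspace of $H_\Lambda$ for $|E-E^\alpha|\le|E^\alpha|/2$. Bessel's inequality and Lemma~\ref{levels} bound the size of $\mathcal I$. Outside $\RR$ the subspace is one-dimensional, and Lemma~\ref{rot}(i) applies.
\end{proof}

\subsection{Dynamical properties}

Our main observable is the envelope of the wave packet up to time $T$, on a logarithmic scale:
\begin{equation}
D_n(T)=-\ln\sup_{0\le t\le T}|\psi_n(t)|,\qquad D_n=D_n(\infty).
\end{equation}
It will be expressed through two paths which move only when needed to stay in a tube of width $\Ga$ around $B$. Equivalent reflected walks appear in the work of Collin, Giacomin and Hu on the random-field Ising chain~\cite{CGH}. For $\Ga>0$ set
\begin{equation}\label{rdef}
r_x=\sup_{y\ge x,\ y\text{ even}}\min\Bigl(B_y-\frac\Ga2,\ \min_{x\le z\le y,\ z\text{ odd}}B_z+\frac\Ga2\Bigr).
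\end{equation}
This path obeys
\begin{equation}\label{rrec}
r_x=\begin{cases}\max(r_{x+1},B_x-\Ga/2)&(x\text{ even}),\\ \min(r_{x+1},B_x+\Ga/2)&(x\text{ odd}).\end{cases}
\end{equation}
Define $l_x$ by the mirror image of~\eqref{rdef}, with $y\le x$. Both paths stay within $\Ga/2+K$ of $B$.

The recursion~\eqref{rrec} forgets its initial value across any stretch containing an even $y$ and an odd $z$ with $B_y-B_z\ge\Ga$. Indeed, if the composed map were not constant, an open interval of values would be left unchanged by every step. That interval would lie in $[B_y-\Ga/2,B_z+\Ga/2]$, which is impossible.

We now introduce the functional
\begin{equation}\label{phi}
\Phi_n(\Ga)=\Bigl[\frac\Ga2+l_0\Bigr]+|l_0-r_0|+\sum_{x=0}^{n-1}|r_{x+1}-r_x|+\Bigl[\frac\Ga2+(-1)^n(r_n-B_n)\Bigr].
\end{equation}
Its four terms are non-negative.

\begin{lemma}\label{trop}
On $\GG$, for $\Ga_-/2\le\Ga\le2\Ga_+$, we have $-\ln g(e^{-\Ga})=\Phi_n(\Ga)+O(R^{10\kappa})$. In this range $\Phi_n$ has Lipschitz constant at most $CR^{9\kappa}$.
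\end{lemma}

\begin{proof}
Let $F_J(\Ga)$ be the logarithm of the largest term of $Z_J$ at $\eta=e^{-\Ga}$. Consecutive monomers $x,y$ have opposite parities, and can be removed by covering $[x,y]$ with dimers. In an optimal covering they thus satisfy $u_xu_y\ge e^\Ga$. For $\Ga\ge\Ga_-/4$, (G2) forces $|x-y|>\ell$. There are then at most $CR^{9\kappa}$ monomers, and this bounds the Lipschitz constant of $F_J$. Extracting a factor $1/N$ from each monomer gives
\[
e^{F_J(\Ga)}\le Z_J\le(1+1/N)^{2N}e^{F_J(\Ga-\ln N)}.
\]
Hence $\ln Z_J=F_J+O(R^{10\kappa})$.

Write $F_x^+=F_{[x,N]}$ and $F_x^-=F_{(-N,x]}$. We have
\[
F_x^+=\max\bigl(F_{x+2}^+,\ F_{x+1}^++2(-1)^xB_x-\Ga\bigr).
\]
So $(-1)^x(F_x^+-F_{x+1}^+)/2$ obeys~\eqref{rrec}, and by (G3) it equals $r_x$ for $0\le x\le n$. Similarly $(F_0^--F_{-1}^-)/2=l_0$. The recursion also gives $F_x^+-F_{x+2}^+=2|r_x-r_{x+1}|$. Summing over $0\le x<n$,
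\[
F_1^+-F_{n+1}^+=\sum_{x=0}^{n-1}|r_{x+1}-r_x|-r_0+(-1)^nr_n.
\]
Every covering omits one of the two bonds at the origin, so that
\[
F_\Lambda=\max(F_0^-+F_1^+,\ F_{-1}^-+F_0^+)=F_{-1}^-+F_1^++2\max(l_0,r_0).
\]
Together these give $\Ga-(-1)^nB_n+F_\Lambda-F_{-1}^--F_{n+1}^+=\Phi_n(\Ga)$. The lemma follows from~\eqref{gz}.
\end{proof}

We need four deterministic bounds:
\begin{align}
\Phi_n(\Ga)&\ge\sum_i\bigl(|B_{x_{i+1}}-B_{x_i}|-\Ga-2K\bigr)_+&&(0\le x_0<x_1<\dots\le n),\label{b1}\\
\Phi_n(\Ga)&\ge\min\Bigl(B_y,\ \Ga+\min_{z\text{ between }0,y}B_z\Bigr)&&(y\in2\mathbb Z),\label{b2}\\
\Phi_n(\Ga)&\ge|B_n|&&(n\text{ even}),\label{b3}\\
\Phi_n(\Ga)&\le\sum_{x=0}^{n-1}|f_{x+1}-f_x|+C(\Ga+1)&&(|f-B|\le\Ga/2\text{ on }[0,n]).\label{b4}
\end{align}
The first comes from the third term of~\eqref{phi}. The second follows from $\Phi_n\ge\Ga/2+\max(l_0,r_0)$ and~\eqref{rdef}. For the third, note that $\Phi_n\ge\Ga+2\max(r_0,r_n)-B_n$, with $r_0\ge-\Ga/2$ and $r_n\ge B_n-\Ga/2$. For the fourth, $r_x$ lies between $r_{x+1}$ and $f_x$. Therefore $|r_x-r_{x+1}|+|r_x-f_x|\le|r_{x+1}-f_{x+1}|+|f_{x+1}-f_x|$, and the sum telescopes.

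Fix $\nu>0$ and put $h(\Ga)=\Ga(\ln\Ga)^{-1/2-\nu}$. Almost surely,
\begin{align}
&w_0(\Ga)\le2e^{-h(\Ga)},\quad\Phi_n(\Ga)\ge h(\Ga)&&\text{for all large $\Ga$ and all $n$},\label{f1}\\
&\Phi_n(\Ga)\ge c\sqrt n(\ln n)^\nu&&\text{for all large $n$ and all }\Ga\le\sqrt n(\ln n)^{-\nu},\label{f2}\\
&\Phi_n(\sqrt n/\ln n)\le\sqrt n(\ln n)^4&&\text{for all large }n.\label{f3}
\end{align}

To prove~\eqref{f1}, take $\Ga=2^j$. On each side of the origin, the walk at even sites leaves $(-\Ga/3,2h(\Ga))$ through the top within $\Ga^3$ sites, except with probability $O(j^{-1/2-\nu})$. Both sides fail with probability $O(j^{-1-2\nu})$, which is summable. Apply Lemma~\ref{low} and~\eqref{b2} at the exit site. This covers the whole range $2^j\le\Ga<2^{j+1}$.

For~\eqref{f2}, put $\Ga_0=\sqrt R(\ln R)^{-\nu}$ and cut $[0,R]$ into stretches of length $\lfloor\Ga_0^2\rfloor$. A fixed fraction of them have increments larger than $4\Ga_0$, except with probability $\exp(-c(\ln R)^{2\nu})$. This is summable over dyadic $R$, and~\eqref{b1} applies.

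Finally, \eqref{f3} follows from (G2) and~\eqref{b4}, with $f$ constant on stretches of length $n/(\ln n)^5$.

We arrive at the main result.

\begin{theorem}\label{t1}
Almost surely, for every $\nu>0$ and as $n\to\infty$,
\begin{equation}\label{main}
D_n(T)=\inf_{0<\Ga\le\ln T}\Phi_n(\Ga)+O(n^\nu),
\end{equation}
uniformly for $\exp(\sqrt n/\ln n)\le T\le\infty$.
\end{theorem}

\begin{proof}
Choose $10\kappa<\nu$. By the Borel--Cantelli lemma, $\GG\setminus\RR$ occurs for all large dyadic $R$. By \eqref{f1}--\eqref{f3}, the infimum is at most $\sqrt n(\ln n)^4$, and it can be restricted to $\sqrt n(\ln n)^{-5}\le\Ga\le\sqrt n(\ln n)^5$. Additive errors of size $e^{-c\Ga_+}$ or $w_0(\Ga_+)$ in the amplitude are thus negligible.

By (G1) and~\eqref{f1}, $\sup_t|\psi_y(t)|\le e^{-4\Ga_+}$ at $y=-N$ and $y=N+1$. Let $\psi^\Lambda(t)=e^{-itH_\Lambda}\delta_0$. Duhamel's formula gives
\begin{equation}\label{duh}
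|\psi_n(t)-\psi_n^\Lambda(t)|\le e^{-\Ga_+}\qquad(0\le t\le e^{2\Ga_+}).
\end{equation}

To bound the amplitude from below, take $\Ga\le\ln T$ in the restricted range, and put $\eta=ne^{-\Ga}$. Then
\[
g(\eta)\le\eta\int_0^\infty e^{-\eta t}|\psi_n^\Lambda(t)|\,dt\le\sup_{t\le T}|\psi_n(t)|+e^{-\Ga_+}+e^{-n}.
\]
With Lemma~\ref{trop} and a nearly optimal $\Ga$, this is the inequality $\le$ in~\eqref{main}.

If $T\ge e^{\Ga_+}$, the reverse inequality follows from $|\psi_n(t)|\le Q_n$ and Lemmas~\ref{inf} and~\ref{trop}.

If $T<e^{\Ga_+}$, we may replace $\psi$ by $\psi^\Lambda$, by~\eqref{duh}. By Lemma~\ref{levels}, one of the values $\eta=1/T$ and $\eta=4/T$ meets the hypothesis of Lemma~\ref{rot}(ii). The eigenvalues with $|E|<\eta$ contribute to $\psi_n^\Lambda(t)$ a term of modulus
\[
\frac1{2\pi}\Bigl|\oint_{|z|=\eta}e^{-itz}G(z)\,dz\Bigr|\le Cg(\eta)\qquad(t\le T).
\]
Each of the at most $CR^{9\kappa}$ eigenvalues with $\eta<|E|\le e^{-\Ga_-}$ contributes at most $Cg(|E|)$, by Lemma~\ref{rot}(i). The remaining ones contribute at most $e^{-c\Ga_+}$, by (G1). All the arguments of $g$ are at least $1/T$, so Lemma~\ref{trop} completes the proof.
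\end{proof}

The formula has a continuum counterpart. Replace $B$ in~\eqref{rdef} by a standard two-sided Brownian motion $W$, and drop the parity conditions. This defines paths $r(x)$ and $l(x)$. Set
\begin{equation}
Y_\pm(\tau)=\inf_{0<\Ga\le\tau}\Bigl[\Ga+l(0)+|l(0)-r(0)|+\int_0^1|dr|\pm(r(1)-W(1))\Bigr].
\end{equation}

\begin{theorem}\label{t2}
(i) For $0<\tau\le\infty$, the ratio $D_n(e^{\tau\sigma\sqrt n})/(\sigma\sqrt n)$ converges in law to $Y_+(\tau)$ along even $n$, and to $Y_-(\tau)$ along odd $n$. Almost surely $0<Y_\pm(\tau)<\infty$.

(ii) Almost surely,
\begin{equation}\label{env}
\limsup_{|n|\to\infty}\frac{D_n}{\sigma\sqrt{2|n|\ln\ln|n|}}=1,\qquad
\liminf_{|n|\to\infty}\frac{\ln(D_n/\sqrt{|n|})}{\ln\ln|n|}=-\frac12.
\end{equation}

(iii) Almost surely, $\MM_q:=\sup_t\sum_n|n|^q|\psi_n(t)|^2$ is finite for every $q>0$.
\end{theorem}

\begin{proof}
(i) Use a coupling in which the rescaled walk converges locally uniformly to $W$. Let the rescaled $\Ga$ range over a compact subset of $(0,\infty)$. By the loss of memory noted after~\eqref{rrec}, only a bounded range of $y$ matters in~\eqref{rdef}. The rescaled paths $l$ and $r$ thus converge uniformly.

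By~\eqref{rrec}, $r$ is monotone on any interval where the oscillation of $B$ is at most $\Ga$. Its total variation is therefore a sum over a fixed finite partition of $[0,1]$, and converges uniformly as well.

Small values of $\Ga$ do not contribute to the infimum, by~\eqref{b1}, because $W$ has infinite variation. Large values do not contribute, by~\eqref{b2}, because $W$ is unbounded above. The same two bounds give $Y_\pm>0$. Theorem~\ref{t1} now implies (i).

(ii) Put $\lambda_n=\sigma\sqrt{2n\ln\ln n}$. By Strassen's law of the iterated logarithm, $B$ is eventually within $\nu\lambda_n$ on $[0,n]$ of a function of total variation at most $\lambda_n$. So~\eqref{b4} bounds the upper limit by $1+C\nu$. By~\eqref{b3} it is at least $1$.

For the lower limit, \eqref{f1} and~\eqref{f2} give $\inf_\Ga\Phi_n\ge c\sqrt n(\ln n)^{-1/2-2\nu}$ for large $n$. It remains to show that the exponent is attained.

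For $a>0$, let $y_\pm$ be the first even sites on either side of the origin where $B>a$. Let $-d_\pm$ be the minimum of $B$ over the odd sites between $0$ and $y_\pm$. Suppose that $0<d_+\le d_-$; the opposite order is treated by reflection. Let $n\in(0,y_+)$ be an odd site with $B_n=-d_+$, and take $\Ga=a+d_+$. The recursions give $r_x=a-\Ga/2$ on $[0,n]$, and $l_0\le a-\Ga/2$. Hence $\Phi_n(\Ga)=a$.

Take $a=2^j$. After first exceeding $a/2$, each half of the walk falls below $-2a\sqrt j$ before exceeding $a$, with conditional probability at least $c/\sqrt j$. Since $\sum1/j=\infty$, the conditional Borel--Cantelli lemma gives $\min(d_+,d_-)\ge a\sqrt j$ infinitely often. At the corresponding sites,
\[
a\sqrt{\ln a}\le|B_n|\le C\sqrt{|n|\ln\ln|n|}.
\]
Thus $D_n\le C(|n|\ln\ln|n|/\ln|n|)^{1/2}$ infinitely often.

(iii) This follows from the second limit in~\eqref{env}.
\end{proof}

\section{Rare samples and disorder averages}

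\subsection{The density profile}

Let $\rho_n=\EE p_n$, with $p_n$ as in~\eqref{pp}. This is the long-time mean of the averaged density $\EE|\psi_n(t)|^2$. It equals the limit considered in~\cite{KL} whenever that limit exists. Recall that $p_n\le\sup_t|\psi_n(t)|^2\le Q_n^2$.

\begin{theorem}\label{t3}
Let $\theta=2$ for odd $n$, and $\theta=5/2$ for even $n$. For every $A>0$, both $\PP(p_n\ge|n|^{-A})$ and $\PP(Q_n\ge|n|^{-A})$ equal $|n|^{-\theta+o(1)}$. Consequently
\begin{equation}\label{prof}
\rho_n=\begin{cases}|n|^{-2+o(1)}&(n\text{ odd}),\\ |n|^{-5/2+o(1)}&(n\text{ even}),\end{cases}
\end{equation}
and the same holds for $\EE\sup_t|\psi_n(t)|^2$.
\end{theorem}

\begin{proof}
It suffices to bound the second probability from above and the first from below. Then~\eqref{prof} follows by taking $A$ large and small, respectively.

\emph{Upper bound.} Suppose that $\GG$ occurs and $Q_n\ge n^{-A}$. By (G1), $w_x(\Ga_-)\ge n^{-A}/2$ for $x=0$ and $x=n$. Lemma~\ref{low} and (G2) give $u_y\le4n^Au_x$ for all $y$ of the parity of $x$ with $|y-x|\le\ell$. So four independent walks of length $\ell$ stay below $C\ln n$. This event belongs to $\mathcal F_n$. By~\eqref{rw}, its probability is at most $C(\ln n)^4/\ell^2\le n^{-2+7\kappa}$.

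For even $n$ there is a further constraint. We have $Z_\Lambda\ge Z_{(-N,0)}Z_{[0,n]}Z_{(n,N]}$ and $Z_{[0,n]}\ge\eta\max(1,u_n^2)$. By~\eqref{gz}, $g\le e^{-|B_n|}$. Lemma~\ref{low}, applied to the pair $0,n$, gives $w_0(\Ga_+)w_n(\Ga_+)\le e^{-|B_n|}+e^{-\Ga_+/2}$. By Lemma~\ref{inf}, either $\RR$ occurs or $|B_n|\le C\ln n$. Given $\mathcal F_n$, this has probability at most $Cn^{-1/2+40\kappa}$. As $\kappa$ is arbitrary, both upper bounds follow.

\emph{Lower bound.} Let $\mathcal A_m$ be the event
\[
\min_{[0,m]}B\ge-3\sqrt m,\qquad B_m\le-2\sqrt m,\qquad\sum_{x=0}^me^{2B_x}\le(\ln m)^2.
\]
We first show that $\PP(\mathcal A_m)\ge c/\sqrt m$. The event $\mathcal N$ that $B$ is negative at all even sites of $[1,m]$ has probability at least $c/\sqrt m$. Given $\mathcal N$, the rescaled path $-B$ converges to the Brownian meander~\cite{Bol}. The first two conditions thus have conditional probability at least $c$. For the third, apply~\eqref{rw} on $[0,x/2]$, $[x/2,x]$ and $[x,m]$:
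\[
\PP(\mathcal N,\ -j-1\le B_x\le-j)\le\frac{C(1+|j|)}{x\sqrt{m-x+1}}.
\]
On $\mathcal N$ we have $B\le K$. Summation gives $\EE(\sum_xe^{2B_x}\mid\mathcal N)\le C\ln m$, and Markov's inequality proves the claim.

Now take $m=\lfloor n/2\rfloor$. The four walks $B_{\pm x}$ and $(-1)^n(B_{n\pm x}-B_n)$, $x\ge0$, all have the same law. We impose the following conditions.
\begin{itemize}
\item The two walks running into $[0,n]$ satisfy $\mathcal A_m$.
\item The two walks running outwards satisfy $\mathcal A_{25m}$.
\item $B_{-50m}-B_{-25m}\ge16\sqrt m$, so that $B_{-50m}\ge\sqrt m$.
\item If $n$ is even, the two inward walks end in the same unit interval, so that $|B_n|\le1$.
\end{itemize}
By independence, the first three have probability at least $cn^{-2}$. Given these, the two inward endpoints are i.i.d.\ and range over $O(\sqrt n)$ unit intervals. By the Cauchy--Schwarz inequality, the last condition has conditional probability at least $c/\sqrt n$. The whole event has probability at least $cn^{-\theta}$.

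We estimate $g$ on this event, writing $\lesssim$ for inequalities up to powers of $\ln n$. Distinguishing whether $0$ and $n$ are covered by outward dimers, we get from~\eqref{gz}
\begin{equation}\label{four}
\frac{\eta u_n}{g(\eta)}=Z_{[0,n]}+\zeta_-Z_{[1,n]}+\zeta_+Z_{[0,n-1]}+\zeta_-\zeta_+Z_{[1,n-1]},
\end{equation}
where $\zeta_+=Z_{[n+2,N]}/Z_{[n+1,N]}$ and $\zeta_-=Z_{(-N,-2]}/Z_{(-N,-1]}$. Iterating $Z_{[x,N]}=Z_{[x+2,N]}+\eta u_x^2Z_{[x+1,N]}$ gives, for $z>n$ with $z-n$ odd,
\[
\zeta_+\le\frac1{\eta u_z^2}+\eta\sum_{n<x<z,\ x-n\text{ even}}u_x^2.
\]
Choose $z$ within one site of $n+25m$. For $\eta\ge e^{-7\sqrt m}$ we obtain $\zeta_+\lesssim\eta u_n^2$, and likewise $\zeta_-\lesssim\eta$.

Let $S_{\rm e}$ and $S_{\rm o}$ be the sums of $u_x^2$ over the even and the odd sites of $[0,n]$. Suppose $\eta^2S_{\rm e}S_{\rm o}\le1/2$, and let $J\subset[0,n]$. As monomers alternate in parity, $Z_J$ is bounded by a geometric series. The bound is $2$ if $|J|$ is even, $2\eta S_{\rm e}$ if both ends of $J$ are even, and $2\eta S_{\rm o}$ if both are odd.
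\begin{itemize}
\item For even $n$, we have $S_{\rm e}\le C(\ln n)^2$ and $S_{\rm o}\le Cne^{6\sqrt m}$. With $\eta=e^{-4\sqrt m}$, the right side of~\eqref{four} is $\lesssim\eta$.
\item For odd $n$, we have $4\sqrt m-K\le\ln u_n\le6\sqrt m+K$, $S_{\rm e}\le C(\ln n)^2$ and $S_{\rm o}\le Cu_n^2(\ln n)^2$. With $\eta=1/(u_n(\ln n)^3)$, the right side of~\eqref{four} is $\lesssim1$.
\end{itemize}
In both cases $g(\eta)\ge(\ln n)^{-C}$. The bound is uniform as the box grows, so it holds for the resolvent of $H$. It follows that $Q_n\ge(\ln n)^{-C}$.

On $\GG$, Lemma~\ref{low} with $y=-50m$ gives $w_0(\Ga_+)\le2e^{-\sqrt m}$. By~\eqref{Qb}, a single eigenvector has $|\psi_0^\alpha\psi_n^\alpha|\ge n^{-10\kappa}$. Hence $\PP(p_n\ge n^{-20\kappa})\ge cn^{-\theta}$, for arbitrarily small $\kappa$.
\end{proof}

\subsection{The moments of the position}

The random variables $\MM_q$ are finite by Theorem~\ref{t2}. We can now find their tails, and with them the behavior of the averaged moments $M_q(t)=\EE\sum_n|n|^q|\psi_n(t)|^2$.

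\begin{theorem}\label{t4}
For every $q>0$,
\begin{equation}\label{tail}
\PP(\MM_q>s)=s^{-1/q+o(1)}\qquad(s\to\infty).
\end{equation}
Thus $\EE\MM_q^p$ is finite if $0<pq<1$, and infinite if $pq>1$. The averaged moment $M_q(t)$ is bounded in time for $q<1$, and unbounded for $q>1$. If the sum over $n$ is restricted to even sites, this threshold moves to $q=3/2$.
\end{theorem}

\begin{proof}
If $Q_n<|n|^{-q-1}$ for all $|n|>L$, then $\MM_q\le L^q+1$ for large $L$. By Theorem~\ref{t3}, the hypothesis fails with probability at most $L^{-1+o(1)}$.

Conversely, $\sum_np_n=1$, so at most $(2L)^A$ sites of $[L,2L]$ can have $p_n\ge n^{-A}$. By Theorem~\ref{t3}, the expected number of such sites is $L^{-1+o(1)}$. At least one therefore exists with probability at least $L^{-1-A+o(1)}$. In that case $\MM_q\ge L^{q-A}$, provided $A<q$. Letting $A\to0$ proves~\eqref{tail}.

The statements on $M_q(t)$ follow from Theorem~\ref{t3}. Boundedness uses the estimate on $\EE\sup_t|\psi_n(t)|^2$. Unboundedness uses~\eqref{prof} and Fatou's lemma.
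\end{proof}

\section{Discussion}

We have compared the motion of a quantum particle in one sample of Dyson's chain with its average over samples. The picture is the following.
\begin{itemize}
\item In almost every sample the particle is localized for all times. Its envelope is a stretched exponential, whose exponent is computed from the walk $B$ by~\eqref{main}.
\item The density at a remote site $n$ becomes appreciable only if both $0$ and $n$ are nearly extrema of the walk, over distances of order $n$. Each of these conditions costs a factor $1/n$ in probability. If $n$ is even, two heights must also coincide, at the further cost of $n^{-1/2}$.
\item The averaged moments of order $q>1$ are unbounded because of these rare samples alone.
\end{itemize}
Table~\ref{summary} collects the results.

\begin{table}[ht]
\centering
\caption{Long-time behavior on the chain with off-diagonal disorder.}\label{summary}
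\medskip
\begin{tabular}{|l|c|c|}
\hline
Quantity&Predicted in~\cite{KL}&Proved here\\
\hline
$-\ln\sup_t|\psi_n(t)|$ in one sample&--&$\inf_\Ga\Phi_n(\Ga)+O(n^\nu)$\\
Moments in one sample&--&bounded for all $q$\\
$\PP(\MM_q>s)$&--&$s^{-1/q+o(1)}$\\
$\rho_n$, odd $n$&$n^{-3}$&$n^{-2+o(1)}$\\
$\rho_n$, even $n$&$n^{-3}$&$n^{-5/2+o(1)}$\\
Index $q_0$&$2$&$1$\\
\hline
\end{tabular}
\end{table}

The heuristic argument of~\cite{KL} takes the extent of a state to be $1/\gamma(E)\sim\ln(1/|E|)$. A low-lying state in fact has two peaks, at a distance of order $(\ln|E|)^2$ from each other~\cite{BF,MS}. The bi-fractal scenario survives this correction, but its exponents change. The relaxation curves displayed in~\cite{KL} are taken at even distances, where the true exponent $5/2$ is fairly close to the predicted one.

Several questions are not settled here. We have not identified the $o(1)$ terms in~\eqref{prof} and~\eqref{tail}, nor treated the marginal moments. We have no closed form for the laws of $Y_\pm$. Finally, our proofs use the one-dimensional geometry throughout. It would be interesting to know whether the anomalous diffusion conjectured in~\cite{KL} for two-dimensional bipartite lattices is likewise absent from individual samples.

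\end{document}
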